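# Spectral Sparsification of Kikuchi Graphs of Arbitrary Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level-$\ell$ Kikuchi graph of a $2r$-uniform hypergraph on $n$ vertices is a basic tool in subexponential algorithms for constraint satisfaction. Basu, Brakensiek, Kothari and Putterman ask whether it is spectrally approximated by the Kikuchi graph of a random sample of the hyperedges, possibly after decomposing the hypergraph into expanding pieces. The sample size of interest is the refutation threshold $m_0\approx \ell(n/\ell)^r\log n$. Positive answers were known for $\ell=r$, for $r=1$, and for random hypergraphs.

We show that the answer is negative in general. There is a $4$-uniform hypergraph with $\Theta(n^2)$ hyperedges for which sampling half of them fails at every level $2\le\ell\le n/4$, and decomposing it does not help.

We also show that the statement becomes true at the threshold, for every hypergraph, under either of two relaxations. First, the Kikuchi graph of a sample of $O(m_0/(\epsilon^2\eta))$ hyperedges becomes an $\epsilon$-spectral approximation once an $\eta$ fraction of its weight is edited. Second, after $\widetilde O(m_0)$ hyperedges' worth of weight is removed in advance, sampling preserves the energy of all degree-$2\ell$ pseudo-expectations.

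The second result gives the algorithm for which the question was posed. In time $n^{O(\ell)}$, it solves noisy planted $2r$-XOR on any hypergraph up to $\widetilde O(m_0)$ constraints, even against a monotone adversary.

## 1 Introduction

Random sampling is the simplest way to shrink a combinatorial object. It is also a model of noise: the corrupted constraints of a planted instance are a random sample of all its constraints. In both roles one needs to know which quantities a sample preserves. We study this question for the spectrum of the Kikuchi graph of a hypergraph, after recalling the case of ordinary graphs.

**Graphs.** For a graph with edge set $F$ and weights $w\in\mathbb R^F$, the Laplacian $L(w)$ is defined by
$$\psi^\top L(w)\psi=\sum_{f=\{S,T\}\in F}w_f(\psi_S-\psi_T)^2 .$$
We write $L$ when all weights are $1$. Weights $w$ form an *$\epsilon$-spectral approximation* if $(1-\epsilon)L\preceq L(w)\preceq(1+\epsilon)L$ [ST11]. Every graph on $N$ vertices has one with $O(N\log N/\epsilon^2)$ edges, obtained by sampling the edges independently [SS11].

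**Kikuchi graphs.** Let $H=([n],E)$ be a $2r$-uniform hypergraph with $m$ hyperedges, and let $r\le\ell\le n/2$. Its *level-$\ell$ Kikuchi graph* [WAM19] has as vertices the $N=\binom n\ell$ subsets of $[n]$ of size $\ell$. Sets $S$ and $T$ are joined by an edge of *color* $e\in E$ if $S\triangle T=e$. The edges of color $e$ form a matching $F_e$ that covers a fraction
$$\delta=\binom{2r}{r}\binom{n-2r}{\ell-r}\Big/\binom n\ell=\Theta_r\big((\ell/n)^r\big)$$
of the vertices. Let $F=\bigcup_eF_e$ and
$$m_0=\frac{2\ln N}{\delta}=O_r\big(\ell\,(n/\ell)^r\log n\big).$$
This is the number of constraints at which level $\ell$ starts to refute XOR instances with random signs [GKM22, HKM23].

A *$p$-sample* of $H$ consists of independent weights $X_e$, equal to $1/p$ with probability $p$ and to $0$ otherwise. Each edge $f\in F_e$ inherits the weight $X_f=X_e$, so whole matchings are kept or dropped together.

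Guruswami, Hsieh, Kothari and Manohar [GHKM23] solved semirandom planted XOR with $\widetilde O(n^r)$ constraints. They did so by showing that, after a suitable decomposition, a sample is a spectral approximation at level $\ell=r$. (Throughout, $r$ is fixed and $\widetilde O$ hides logarithmic factors.) The conjectured algorithms for sparser instances call for the same statement at higher levels, for samples of size $\widetilde O(m_0)$. Basu, Brakensiek, Kothari and Putterman [BBKP26, §1.5] record this as open, except for random hypergraphs. They propose proving it for a class of expanding hypergraphs into which every hypergraph decomposes.

### 1.1 Results

**Sparsification with edits.** Our first result is that every large enough sample is close to a spectral approximation of the whole Kikuchi graph.

**Theorem 1.1.** *Let $H$ be $2r$-uniform and let $\epsilon,p\in(0,1]$. With probability at least $1-2/N^2$ over a $p$-sample, there is an $\epsilon$-spectral approximation $\widehat w\ge0$ of the level-$\ell$ Kikuchi graph such that*
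$$\sum_{f\in F}|\widehat w_f-X_f|\le\frac{78\,m_0}{\epsilon^2\,pm}\,|F| .$$

The fraction of the weight that is edited tends to zero as soon as the expected sample size $pm$ is much larger than $m_0/\epsilon^2$.

**Lower bounds.** The edits cannot be avoided. For a graph $G$ on $[k]$, its *twin hypergraph* $T(G)$ has $n=2k$ vertices $a^0,a^1$, for $a\in[k]$. It has a hyperedge $\{a^0,a^1,b^0,b^1\}$ for every edge $ab$ of $G$.

**Theorem 1.2.**

1. *For every $G$ and every even $2\le\ell\le n/2$, a reweighting of $T(G)$ that spectrally approximates its level-$\ell$ Kikuchi graph with $\epsilon<1$ must keep every hyperedge.*
2. *Let $H=T(K_k)$, $2\le\ell\le n/4$ and $p\le1/2$. Fix any set $F'$ of at least half of the Kikuchi edges. With probability at least $1-64/n$ over a $p$-sample, some cut contains edges of $F'$ but no sampled edge.*

Here $T(K_k)$ has $\Theta(n^2)$ hyperedges, whereas $m_0=\widetilde O(n^2/\ell)$. Each of its subhypergraphs is again a twin hypergraph, so part 1 rules out the proposed decomposition, whatever the notion of expansion. Part 2 shows that deleting half of the Kikuchi edges in advance does not help either.

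**Sparsification of moments.** For algorithms, only some test vectors matter. A *correlation matrix* is a positive semidefinite matrix with unit diagonal. Call $z\in[-1,1]^E$ a *moment vector* if some $N\times N$ correlation matrix $K$ has $K_{S,T}=z_e$ for every edge $\{S,T\}$ of color $e$. Let $\mathcal Z$ be the set of moment vectors.

Write $x^S=\prod_{i\in S}x_i$. Every degree-$2\ell$ pseudo-expectation on $\{\pm1\}^n$ gives the moment vector $z_e=\widetilde{\mathbb E}[x^e]$, via $K_{S,T}=\widetilde{\mathbb E}[x^Sx^T]$. The *energy* $\sum_e(1-z_e)$ is proportional to the Laplacian form of the Gram vectors of $K$. For these energies, a pruning fixed in advance does work.

**Theorem 1.3.** *Let $H$ be $2r$-uniform, let $p,\epsilon,\zeta\in(0,1/2]$, and put $\lambda=\ln(m/(p\epsilon\zeta))$. There are weights $\omega\in[0,1]^E$ with*
$$\sum_e(1-\omega_e)=O\big(m_0\lambda^8/(p\epsilon^6)\big)$$
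*such that, with probability at least $1-\zeta$ over a $p$-sample,*
$$\forall z\in\mathcal Z,\qquad\Big|\sum_e\omega_e(X_e-1)(1-z_e)\Big|\le\epsilon\sum_e\omega_e(1-z_e)+\zeta .$$
*Such weights can be found with probability $1-\zeta$ in time $\mathrm{poly}(N,m,1/(p\epsilon\zeta))$.*

We also obtain a sparsifier in the usual sense.

**Theorem 1.4.** *For every $2r$-uniform $H$ and $\epsilon\in(0,1]$, there are weights $w\ge0$ on $O(m_0\log^4(2m)/\epsilon^3)$ hyperedges such that $\sum_ew_e(1-z_e)=(1\pm\epsilon)\sum_e(1-z_e)$ for all $z\in\mathcal Z$.*

**Planted XOR.** Fix any $H$, any $x_*\in\{\pm1\}^n$ and $\theta\in(0,1/4]$. Each hyperedge is marked independently with probability $1/2-\theta$. An adversary who sees everything then picks any subset of the marked hyperedges. The algorithm receives $H$, $\theta$ and signs $b_e$, where $b_e=-x_*^e$ on the chosen subset and $b_e=x_*^e$ elsewhere. This is a monotone adversary in the sense of [FK01]. It covers, in particular, unknown noise rates that vary between constraints.

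**Theorem 1.5.** *There is an algorithm running in time $n^{O(\ell)}\mathrm{poly}(m,1/\theta)$ that outputs $x\in\{\pm1\}^n$ and a set $D$ of hyperedges. With probability at least $1-1/n$, we have $|D|=\widetilde O(m_0/\theta^6)$ and $x^e=x_*^e$ for every $e\notin D$.*

Thus the corrupted constraints outside $D$ are identified exactly.

**Table 1.** Does sampling preserve the Kikuchi Laplacian?

| hypergraph | level | allowance | answer | reference |
|---|---|---|---|---|
| arbitrary | $\ell=r$ | decomposition | yes | [GHKM23] |
| random | general | none | yes | [Kot25] |
| $r=1$ | general | decomposition | yes | [BBKP26] |
| arbitrary | general | decomposition | no | Theorem 1.2 |
| arbitrary | general | edits after sampling | yes | Theorem 1.1 |
| arbitrary | general | pruning, moment vectors only | yes | Theorem 1.3 |

### 1.2 Related Work

For $r=1$, the sparsifiers of [BBKP26] have $\widetilde O(n/\epsilon^2)$ edges and work at all levels at once. Their proof combines expander decomposition with the Alon–Kozma inequality. For planted CSPs on *random* hypergraphs, the subexponential trade-off is due to Basu, Hsieh, Lin and Manohar [BHLM25].

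If only true assignments are tested, near-linear sparsifiers for XOR follow from code sparsification [KPS24], and optimal bounds for abelian Cayley graphs appear in [BKMT26]. Theorem 1.4 tests all degree-$2\ell$ pseudo-expectations, and its size decreases from $\widetilde O(n^r)$ at $\ell=r$ to $\widetilde O(n)$ at $\ell=n/2$.

We use three ideas from earlier work.

- Combining independent samples from a distribution with small marginals is the method of Brakensiek and Guruswami [BG25] for Boolean codes. They build on Gilmer's entropy argument [Gil22].
- Kapralov, Krauthgamer, Tardos and Yoshida [KKTY21] discretize each dyadic scale of an energy separately, and weigh the number of discretizations against a Chernoff bound.
- Bounding the bias of a selection by its entropy is a standard information-theoretic argument; see [RZ16].

### 1.3 Discussion

Like the question of [BBKP26], our results concern even arity, and we do not treat odd arity. The counterexample has arity four. We have not optimized the powers of $\epsilon$ and of the logarithm in Theorems 1.3–1.5. It would be interesting to know whether $\widetilde O(\ell m_0)$ sampled hyperedges suffice for all test vectors after a pruning fixed in advance. For $r=2$, Theorem 1.2 shows that this would be the best possible.

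## 2 Preliminaries

Products, powers and other functions of vectors and correlation matrices are taken entrywise. For an edge $f=\{S,T\}$ we write $K_f=K_{S,T}$.

### 2.1 Correlation Matrices

Correlation matrices are closed under convex combinations and, by Schur's theorem, under products. Let $\mathcal N$ be the convex cone of squared Euclidean distances $a_{S,T}=\|\phi_S-\phi_T\|^2$. It contains $1-K$ for every correlation matrix $K$. For real weights $w$, we have $L(w)\preceq0$ if and only if $\sum_fw_fa_f\le0$ for all $a\in\mathcal N$.

By Schoenberg's theorem [Sch38], $\exp(-a)$ is a correlation matrix for every $a\in\mathcal N$. Hence so is
$$\frac1{1+a}=\int_0^\infty\exp(-t)\exp(-ta)\,dt .$$

The set $\mathcal Z$ is compact, convex and closed under products, and it contains $(x^e)_{e\in E}$ for every $x\in\{\pm1\}^n$. Define
$$\mathcal U=\{u\in[0,1]^E:\ 1-u\in\mathcal Z\}.$$
Then $\mathcal U$ is compact and convex, and it contains $0$. It also contains $(1-z)/2$ for every $z\in\mathcal Z$. Finally, it is closed under the *soft union* $1-(1-u)(1-u')$.

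### 2.2 Concentration

For a $p$-sample write $\xi_e=X_e-1$, and put $\xi_f=\xi_e$ for $f\in F_e$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$,
$$\mathbb E\exp(t\xi_e)\le\exp(t^2/p)\qquad\text{for }|t|\le p. \tag{1}$$

The following lemma is a form of the Ahlswede–Winter bound [AW02], and is proved in Appendix A. We identify $E$ with $\{1,\dots,m\}$.

**Lemma 2.1.** *Let $y_1,\dots,y_m$ be bounded random variables adapted to a filtration $(\mathcal F_e)$, with $\mathbb E[\exp(y_e)\mid\mathcal F_{e-1}]\le1$. Let*
$$Z=\max_K\sum_ey_e\sum_{f\in F_e}(1-K_f),$$
*where $K$ ranges over all correlation matrices. Then $\mathbb E\exp(Z/N)\le N$.*

Since $|F_e|=\delta N/2$, Jensen's inequality gives, under the same hypothesis,
$$\mathbb E\max_{u\in\mathcal U}\sum_ey_eu_e\le m_0. \tag{2}$$

## 3 Technical Overview

### 3.1 Sparsification with Edits

Lemma 2.1 controls the energy of every correlation matrix, up to an additive error of order $N\ln N$. This says nothing directly about a vector $\psi$ of small energy. However, $\psi$ can be amplified to the correlation matrix $1/(1+ta)$, where $a_{S,T}=(\psi_S-\psi_T)^2$. The amplified matrix reproduces the energy of $\psi$, except on edges where $ta$ is large, and those are the edges we edit. The minimax theorem then gives one edit that serves all $\psi$.

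### 3.2 Sparsification of Moments

Now the weights must be chosen before the sample. By duality, it suffices to show that a vector $u\in\mathcal U$, chosen after seeing the sample, can be biased towards the sample on only $\widetilde O(m_0)$ coordinates.

Suppose that $u$ is biased on many coordinates. We reveal it one coordinate at a time through a sparse random string $Y$. If $Y$ predicted $u$ poorly, then the soft union of many independent copies of $u$ would correlate with a martingale, contradicting (2). So $Y$ predicts $u$ well. But $Y$ has low entropy, and hence no function of it can be noticeably biased. This argument controls the large coordinates of $u$, so we repeat it at every dyadic scale.

### 3.3 Lower Bounds

In a twin hypergraph, the set $A$ of pairs that $S$ meets exactly once is constant on each Kikuchi component. A spectral approximation must therefore preserve the connectivity of the induced subgraph $G[A]$, for all relevant $A$ simultaneously. Some $A$ will always avoid the sampled neighbors of one of its elements.

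## 4 Spectral Sparsification with Edits

In this section we prove Theorems 1.1 and 1.4. Both follow from the next lemma, whose proof uses only that the color classes are matchings.

**Lemma 4.1.** *With probability at least $1-2/N^2$ over a $p$-sample, there is $w\in[0,1]^F$ with*
$$-\epsilon L\preceq L(w\xi)\preceq\epsilon L\qquad\text{and}\qquad\sum_f(1-w_f)|\xi_f|\le\frac{78N\ln N}{\epsilon^2p}.$$

### 4.1 Construction

Given the sample, define for $w\in[0,1]^F$ and $a,b\in\mathcal N$
$$\Psi(w;a,b)=\sum_{f}\Big[(1-w_f)|\xi_f|+w_f\xi_f(a_f-b_f)-\epsilon(a_f+b_f)\Big].$$
We take $w$ to minimize $\sup_{a,b}\Psi(w;a,b)$.

Because $\mathcal N$ is a cone, this supremum is infinite unless $w$ satisfies the spectral inequalities of the lemma. When it does, the supremum equals $\sum_f(1-w_f)|\xi_f|$. It remains to bound the minimum.

### 4.2 Correctness

*Proof of Lemma 4.1.* Let $\beta=\epsilon/2$. By (1), Lemma 2.1 applies to $y_e=\pm\beta p\,\xi_e-\beta^2p$. By Markov's inequality, $Z\le3N\ln N$ for both signs with probability at least $1-2/N^2$. On this event, every correlation matrix $K$ satisfies
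$$\Big|\sum_f\xi_f(1-K_f)\Big|\le\beta\sum_f(1-K_f)+R,\qquad R=\frac{6N\ln N}{\epsilon p}. \tag{3}$$

The function $\Psi$ is affine in $w$ and in $(a,b)$, and $w$ ranges over a compact convex set. By Sion's minimax theorem [Sio58], it suffices to find a good $w$ for each fixed pair $a,b$.

Put $\tau=\epsilon/6$ and
$$K^a=\frac1{1+\tau a},\qquad K^b=\frac1{1+\tau b},\qquad w=K^aK^b .$$
All three are correlation matrices with entries in $[0,1]$. Since $\tau aK^a=1-K^a$, and likewise for $b$,
$$\tau\,w\,(a-b)=K^b(1-K^a)-K^a(1-K^b)=(1-K^a)-(1-K^b).$$
Apply (3) to $K^a$ and $K^b$, and use $1-K^a\le\tau a$ and $1-K^b\le\tau b$. This gives
$$\sum_fw_f\xi_f(a_f-b_f)\le\frac\epsilon2\sum_f(a_f+b_f)+\frac{2R}\tau .$$
Next, $|\xi_f|\le\xi_f+2$ and $1-w\le\tau(a+b)$. Applying (3) to $w$ gives
$$\sum_f(1-w_f)|\xi_f|\le(2+\beta)\sum_f(1-w_f)+R\le\frac\epsilon2\sum_f(a_f+b_f)+R .$$
Adding the two bounds, $\Psi(w;a,b)\le R+2R/\tau\le13R/\epsilon$, as required. ∎

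*Proof of Theorem 1.1.* Set $\widehat w_f=1+w_f\xi_f\ge0$. Then $L(\widehat w)=L+L(w\xi)$ and $|\widehat w_f-X_f|=(1-w_f)|\xi_f|$. Finally, $N\ln N=m_0|F|/m$. ∎

### 4.3 Proof of Theorem 1.4

Let $T=\lfloor\log_2m\rfloor+1$ and $\alpha=\epsilon/(4T)$. We maintain a set $E'$ of *active* hyperedges, all of the same weight. Initially $E'=E$ and this weight is $1$.

In each round, apply Lemma 4.1 to $E'$ with $p=1/2$ and accuracy $\alpha$, and fix a successful outcome. Here $\xi_e=\pm1$. Negating $\xi$ if necessary, at most half of the signs are $+1$.

Let $\bar w_e$ be the average of $w$ over $F_e$. Test the spectral inequalities on $1-K\in\mathcal N$, where $K$ is the matrix of a moment vector. This gives
$$\sum_{e\in E'}(1-\bar w_e)\le\frac{156\,m_0}{\alpha^2},\qquad\Big|\sum_{e\in E'}\bar w_e\xi_e(1-z_e)\Big|\le\alpha\sum_{e\in E'}(1-z_e)\quad\forall z\in\mathcal Z .$$

At most $156m_0/\alpha^3$ hyperedges have $1-\bar w_e>\alpha$. Multiply their weights by $1+\bar w_e\xi_e$ and make them inactive. Multiply the other active weights by $1+\xi_e$, and discard those that become zero.

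The round changes every energy by a factor in $1\pm2\alpha$, and it at least halves $|E'|$. After $T$ rounds nothing is active and $O(Tm_0/\alpha^3)$ hyperedges remain. The total error is $(1\pm2\alpha)^T\subseteq1\pm\epsilon$. ∎

## 5 Sparsification of Moments

In this section we prove Theorem 1.3. Put $\kappa_e=1+X_e$, so that $\kappa_e\ge\max\{1,|\xi_e|\}$ and $\mathbb E\kappa_e=2$. A *strategy* is a random element of $\mathcal U$ that is a function of the sample.

### 5.1 Construction

Let $\Gamma=4m/\zeta^2$. For $\omega\in[0,1]^E$ define
$$\Phi(\omega)=\sum_{s=\pm1}\mathbb E\max_{u\in\mathcal U}\sum_e\omega_e(s\xi_e-\epsilon)u_e,\qquad Q(\omega)=\sum_e(1-\omega_e)+\Gamma\Phi(\omega).$$
Both maxima are nonnegative, because $0\in\mathcal U$. We output any $\omega$ with $Q(\omega)\le\min Q+1$.

The function $Q$ is convex. Drawing one sample and solving the two maximization problems gives an unbiased estimate of a subgradient, of norm $\mathrm{poly}(m,\Gamma,1/p)$. These problems are bounded, strictly feasible semidefinite programs of size $\mathrm{poly}(N,m)$, so they can be solved to any inverse-polynomial accuracy.

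Projected stochastic subgradient descent [NJLS09] therefore reaches $\mathbb E[Q(\omega)-\min Q]\le\zeta$ in the stated time. By Markov's inequality, its output is acceptable with probability at least $1-\zeta$.

### 5.2 Correctness

The main step is that a strategy can be biased on only few coordinates.

**Lemma 5.1.** *Let $u$ be a strategy, $s\in\{\pm1\}$ and $1/(\Gamma m)\le\mu\le2$. Suppose that every $e\in J\subseteq E$ satisfies $\mathbb E[\kappa_eu_e]\le\mu$ and $\mathbb E[s\xi_eu_e]\ge\epsilon\mu/6$. Then $|J|=O(m_0\lambda^7/(p\epsilon^6))$.*

We first derive the theorem from this lemma.

*Proof of Theorem 1.3.* We have $Q(\omega)\le Q(0)+1\le2m$, so $\Phi(\omega)\le\zeta^2/2$. By Markov's inequality, with probability at least $1-\zeta$ both maxima in $\Phi$ are at most $\zeta/2$. Taking $u=(1-z)/2$ gives the required inequality for all $z\in\mathcal Z$.

Since $\sum_e(1-\omega_e)\le Q(\omega)$, it remains to bound $\min Q$. Pairs of strategies $(u^+,u^-)$ form a compact convex set, so the minimax theorem gives
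$$\min Q=\max_{u^+,u^-}\sum_e\min\{1,\ \Gamma(c_e^++c_e^-)\},\qquad c_e^s=\mathbb E[(s\xi_e-\epsilon)u_e^s].$$
Call $(e,s)$ *heavy* if $c_e^s>1/(\Gamma m)$. The hyperedges that belong to no heavy pair contribute at most $2$ in total, and every other hyperedge contributes at most $1$.

For a heavy pair put $\mu_e=\mathbb E[\kappa_eu_e^s]$ and $g_e=\mathbb E[s\xi_eu_e^s]$. Then $1/(\Gamma m)<\mu_e\le2$ and $g_e>\epsilon\,\mathbb Eu_e^s$. As $\kappa_e=2+\xi_e$,
$$\mu_e\le2\,\mathbb Eu_e^s+g_e\le3g_e/\epsilon .$$
Group the heavy pairs by $s$ and by the power of two $\mu$ with $\mu/2<\mu_e\le\mu$. There are $O(\lambda)$ groups, and each satisfies the hypothesis of Lemma 5.1. Hence $\min Q=O(m_0\lambda^8/(p\epsilon^6))$. ∎

Lemma 5.1 rests on a claim about a single scale.

**Claim 5.2.** *Let $v$ be a strategy and $\nu>0$, with $\mathbb E[\kappa_ev_e]\le\nu$ for all $e\in J$. Let $\alpha\in(0,1/2]$ and $\Lambda\ge\max\{1,\ln(1/(\alpha^2p\nu))\}$. If $|J|\ge m_0\Lambda/(p\alpha^6)$, then*
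$$\Big|\sum_{e\in J}\mathbb E[\xi_ev_e^2]\Big|\le12\alpha\nu|J| .$$

*Proof of Lemma 5.1.* Let $I=\lceil\log_2(48/(\epsilon\mu))\rceil$, and define $v^{(i)}=1-(1-u)^{2^i}$ for $0\le i\le I$. Each $v^{(i)}$ is a strategy, because $\mathcal U$ is closed under soft unions. Also $\mathbb E[\kappa_ev_e^{(i)}]\le2^i\mu$ on $J$.

From $v^{(i+1)}=2v^{(i)}-(v^{(i)})^2$ we obtain the telescoping identity
$$u=\sum_{i=0}^{I-1}\frac{(v^{(i)})^2}{2^{i+1}}+\frac{v^{(I)}}{2^I}.$$
Put $\alpha=\epsilon/(72I)$ and $\Lambda=\ln(1/(\alpha^2p\mu))\ge1$. Suppose that $|J|\ge m_0\Lambda/(p\alpha^6)$. Then Claim 5.2 applies to every $v^{(i)}$ with $\nu=2^i\mu$. Using $\mathbb E|\xi_e|\le2$ for the last term,
$$\sum_{e\in J}\mathbb E[s\xi_eu_e]\le6\alpha I\mu|J|+\frac{2|J|}{2^I}\le\Big(\frac1{12}+\frac1{24}\Big)\epsilon\mu|J|<\frac{\epsilon\mu|J|}6 .$$
This contradicts the hypothesis. So $|J|<m_0\Lambda/(p\alpha^6)$, and the lemma follows because $I$ and $\Lambda$ are $O(\lambda)$. ∎

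### 5.3 Proof of Claim 5.2

We first show that a strategy can be predicted from a sparse string.

**Claim 5.3.** *Let $v$, $J$ and $\nu$ be as in Claim 5.2, and let $0<\gamma\le p/2$ and $0<\beta\le1$. There are a random string $Y\in\{-1,0,1\}^J$ and functions $q_e=q_e(Y)\in[0,1]$ such that $\Pr[Y_e\ne0]\le2\gamma\nu$ and $\mathbb E[\kappa_eq_e]\le\nu$ for all $e\in J$, and*
$$\mathcal D:=\sum_{e\in J}\mathbb E\big[\kappa_e(v_e-q_e)^2\big]\le\frac{8\nu m_0}{\beta\gamma}+4\beta\nu|J| .$$

*Proof.* We generate $Y$ in the order of $J$. Let
$$q_e=\frac{\mathbb E[\kappa_ev_e\mid Y_{<e}]}{\mathbb E[\kappa_e\mid Y_{<e}]}.$$
Given the sample and $Y_{<e}$, set $Y_e=\operatorname{sign}(v_e-q_e)$ with probability $\gamma\kappa_e|v_e-q_e|$, and set $Y_e=0$ otherwise. This probability is at most $\gamma(1+1/p)\le1$.

The conditional mean of $Y_e$ is $\gamma\kappa_e(v_e-q_e)$. By the choice of $q_e$, we get
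$$\mathbb E[Y_e\mid Y_{<e}]=0,\qquad\mathbb E[\kappa_eq_e]=\mathbb E[\kappa_ev_e]\le\nu,\qquad\Pr[Y_e\neq0]\le2\gamma\nu .$$
In particular $\mathbb E[Y_eq_e]=0$, and so
$$\mathbb E[Y_ev_e]=\mathbb E[Y_e(v_e-q_e)]=\gamma\,\mathbb E\big[\kappa_e(v_e-q_e)^2\big]. \tag{4}$$

Let $t=\max\{1,\lfloor1/(2\nu)\rfloor\}$, so that $t\ge1/(4\nu)$ and $(t-1)\nu\le1/2$. Take $t$ independent copies $(v^i,Y^i)$ of $(v,Y)$, each with its own sample. Their soft union
$$W=1-\prod_{i=1}^t(1-v^i)$$
lies in $\mathcal U$. Put $\pi_e^i=\Pr[Y_e^i\ne0\mid Y_{<e}^i]$, and define
$$y_e=\sum_{i=1}^t\big(\beta Y_e^i-\beta^2\pi_e^i\big)\quad(e\in J),\qquad y_e=0\quad(e\notin J).$$

Given the earlier entries of all $t$ strings, the variables $Y_e^i$ are independent and have mean zero. The conditional expectation of $\exp(\beta Y_e^i)$ is thus at most $1+\beta^2\pi_e^i$. Hence (2) applies, and
$$\sum_{e\in J}\mathbb E[y_eW_e]\le m_0 .$$

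We now bound the left side from below. Since the copies are independent and $\mathbb EY_e=0$,
$$\mathbb E[Y_e^iW_e]=\mathbb E[Y_ev_e]\,(1-\mathbb Ev_e)^{t-1}\ge\tfrac12\,\mathbb E[Y_ev_e].$$
Here we used $\mathbb Ev_e\le\nu$ and the nonnegativity of (4). Also $\mathbb E[\pi_e^iW_e]\le2\gamma\nu$. Summing over $i$ and $e$ gives
$$\tfrac12\beta t\gamma\,\mathcal D-2\beta^2t\gamma\nu|J|\le m_0 .$$
The claim follows from $t\ge1/(4\nu)$. ∎

*Proof of Claim 5.2.* Apply Claim 5.3 with $\gamma=\alpha^2p/\Lambda$ and $\beta=\alpha^2$. The lower bound on $|J|$ gives $\mathcal D\le12\alpha^2\nu|J|$.

First we replace $v$ by $q$. We have $|\xi_e|\le\kappa_e$ and $(v_e+q_e)^2\le2(v_e+q_e)$. By the Cauchy–Schwarz inequality,
$$\sum_{e\in J}\mathbb E\big|\xi_e(v_e^2-q_e^2)\big|\le\sqrt{\mathcal D\cdot4\nu|J|}\le7\alpha\nu|J| . \tag{5}$$

Next we bound the Shannon entropy of $Y$, in nats. If $\pi=\Pr[Y_e\ne0]$, then
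$$\operatorname{Ent}(Y_e)\le\pi\big(1+\ln(2/\pi)\big)\le\Lambda\pi+2\exp(-\Lambda)\le4\alpha^2p\nu .$$
The middle step is the tangent bound at $\pi=2\exp(-\Lambda)$. Hence $\operatorname{Ent}(Y)\le4\alpha^2p\nu|J|$.

Finally we bound the bias of $q$. Fix a sign $s$. For each possible value $\sigma$ of $Y$, define
$$M_\sigma=\exp\Big(\alpha ps\sum_{e\in J}\xi_eq_e(\sigma)^2-\alpha^2p\sum_{e\in J}q_e(\sigma)^4\Big).$$
By (1), $\mathbb EM_\sigma\le1$. Let $P$ be the distribution of $Y$. By Jensen's inequality,
$$\mathbb E\ln M_Y-\operatorname{Ent}(Y)=\mathbb E\ln\big(P(Y)M_Y\big)\le\ln\sum_\sigma P(\sigma)\,\mathbb EM_\sigma\le0 .$$
Since $\mathbb Eq_e^4\le\mathbb E[\kappa_eq_e]\le\nu$, it follows that
$$s\sum_{e\in J}\mathbb E[\xi_eq_e^2]\le\alpha\nu|J|+\frac{\operatorname{Ent}(Y)}{\alpha p}\le5\alpha\nu|J| .$$
Together with (5), this proves the claim. ∎

## 6 Lower Bounds

In this section we prove Theorem 1.2. We refer to the hyperedge of an edge $ab$ of $G$ as the color $ab$.

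### 6.1 The Cuts

For an $\ell$-set $S$, let $A(S)$ be the set of $a\in[k]$ such that $S$ contains exactly one of $a^0,a^1$. An edge of color $ab$ is incident to $S$ exactly when $S$ contains two of the four vertices of that hyperedge. There are six ways for this to happen.

- In four of them $a,b\in A(S)$, and we call the edge a *flip*.
- In the other two, $S$ contains one pair entirely and misses the other.

Edges of both kinds preserve $A(S)$, and flips make up two thirds of every color. For $a\in A\subseteq[k]$ define
$$U(A,a)=\{S:\ A(S)=A,\ a^0\in S\}.$$
The edges leaving $U(A,a)$ are exactly the flips whose endpoints have $A(S)=A$ and whose color is $ab$ for some $b\in A\setminus\{a\}$.

### 6.2 Proof of Theorem 1.2

*Part 1.* Let $ab$ be an edge of $G$, and take $A=\{a,b\}$. The set $U(A,a)$ is nonempty, because $S$ can be completed with $(\ell-2)/2$ full pairs. Its cut is nonempty and consists only of edges of color $ab$. If this color gets weight zero, then the indicator vector of $U(A,a)$ loses all of its energy.

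*Part 2.* At most a third of all edges are not flips, so $F'$ contains at least a quarter of the flips. Call $(A,a)$ *live* if the cut of $U(A,a)$ meets $F'$.

Choose a uniformly random flip. Let $A$ be the value of $A(S)$ at its endpoints, and let $a$ be a random end of its color. Then $(A,a)$ is live with probability at least $1/4$. By symmetry, $(A,a)$ is uniform given $|A|$. Hence there is a $j\le\ell$ such that at least a quarter of the pairs $(A,a)$ with $|A|=j$ are live.

Let $\rho_a$ be the fraction of the $j$-sets $A\ni a$ for which $(A,a)$ is live. Then $\sum_a\rho_a\ge k/4$. Let $Z_a$ be the indicator of the event that some live $(A,a)$ with $|A|=j$ has no sampled color $ab$ with $b\in A$.

Since $p\le1/2$ and $j\le k/2$, with probability at least $1/2$ there are at least $j-1$ unsampled colors at $a$. Conditioned on this, a random set of $j-1$ unsampled colors at $a$ is, by symmetry, uniform among all sets of $j-1$ colors at $a$. So $\mathbb EZ_a\ge\rho_a/2$, and $\mathbb E\sum_aZ_a\ge k/8$.

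Each $Z_a$ depends only on the colors at $a$. Expand it in the orthonormal product basis of the independent variables $X_e$. A nonconstant basis function occurs in at most two of the $Z_a$, so
$$\operatorname{Var}\sum_aZ_a\le2\sum_a\operatorname{Var}Z_a\le k/2 .$$
By Chebyshev's inequality, all $Z_a$ vanish with probability at most $32/k=64/n$. If some $Z_a=1$, the corresponding cut meets $F'$ and has no sampled edge. ∎

## 7 Planted XOR on Arbitrary Hypergraphs

In this section we prove Theorem 1.5.

### 7.1 Construction

Set $p=1/2-\theta$, $\epsilon=\theta$ and $\zeta=\theta/(8n)$. The algorithm has three steps.

1. Compute the weights $\omega$ of Theorem 1.3, without looking at $b$. Let $D=\{e:\omega_e<1/2\}$.
2. Find $z^\circ\in\mathcal Z$ that maximizes $\sum_e\omega_eb_ez_e$ up to an additive error $\zeta$.
3. Solve the system $x^e=\operatorname{sign}(z_e^\circ)$ for $e\notin D$, by Gaussian elimination over $\mathbb F_2$.

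The running time is $n^{O(\ell)}\mathrm{poly}(m,1/\theta)$.

### 7.2 Correctness

The marked hyperedges form a $p$-sample $X$ that is independent of $\omega$. With probability at least $1-2\zeta\ge1-1/n$, both conclusions of Theorem 1.3 hold. Then
$$|D|\le2\sum_e(1-\omega_e)=\widetilde O(m_0/\theta^6).$$

Let $z_e=z_e^\circ x_*^e$. This is a moment vector, as it is a product of two moment vectors. Put $d_e=1-z_e\ge0$. Comparing $z^\circ$ with the feasible point $(x_*^e)_e$ gives
$$\sum_e\omega_eb_ex_*^e\,d_e\le\zeta .$$
Whatever the adversary does, $b_ex_*^e\ge1-2pX_e$. Therefore
$$\sum_e\omega_ed_e\le\zeta+2p\sum_e\omega_eX_ed_e\le2\zeta+(1-2\theta)(1+\theta)\sum_e\omega_ed_e,$$
where the second step is Theorem 1.3.

Since $(1-2\theta)(1+\theta)\le1-\theta$, we obtain $\sum_e\omega_ed_e\le2\zeta/\theta\le1/4$. Every $e\notin D$ thus has $d_e\le1/2$, which means that $\operatorname{sign}(z_e^\circ)=x_*^e$. The system in step 3 is satisfied by $x_*$, and each of its solutions has the required property. ∎

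## References

- [AW02] R. Ahlswede, A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inf. Theory*, 2002.
- [BBKP26] A. Basu, J. Brakensiek, P. K. Kothari, A. Putterman. Quantum cut sparsifiers. arXiv:2606.09728.
- [BG25] J. Brakensiek, V. Guruswami. Redundancy is all you need. STOC 2025.
- [BHLM25] A. Basu, J.-T. Hsieh, A. D. Lin, P. Manohar. Solving random planted CSPs below the $n^{k/2}$ threshold. Preprint, 2025.
- [BKMT26] A. Basu, P. K. Kothari, R. Meka, S. Tudose. Optimal sparsifiers for abelian Cayley graphs. arXiv:2607.08261.
- [FK01] U. Feige, J. Kilian. Heuristics for semirandom graph problems. *J. Comput. Syst. Sci.*, 2001.
- [GHKM23] V. Guruswami, J.-T. Hsieh, P. K. Kothari, P. Manohar. Efficient algorithms for semirandom planted CSPs at the refutation threshold. FOCS 2023.
- [Gil22] J. Gilmer. A constant lower bound for the union-closed sets conjecture. Preprint, 2022.
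- [GKM22] V. Guruswami, P. K. Kothari, P. Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. STOC 2022.
- [HKM23] J.-T. Hsieh, P. K. Kothari, S. Mohanty. A simple and sharper proof of the hypergraph Moore bound. SODA 2023.
- [KKTY21] M. Kapralov, R. Krauthgamer, J. Tardos, Y. Yoshida. Towards tight bounds for spectral sparsification of hypergraphs. STOC 2021.
- [Kot25] P. K. Kothari, 2025, as described in [BBKP26, §1.4].
- [KPS24] S. Khanna, A. Putterman, M. Sudan. Code sparsification and its applications. SODA 2024.
- [NJLS09] A. Nemirovski, A. Juditsky, G. Lan, A. Shapiro. Robust stochastic approximation approach to stochastic programming. *SIAM J. Optim.*, 2009.
- [RZ16] D. Russo, J. Zou. Controlling bias in adaptive data analysis using information theory. AISTATS 2016.
- [Sch38] I. J. Schoenberg. Metric spaces and positive definite functions. *Trans. AMS*, 1938.
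- [Sio58] M. Sion. On general minimax theorems. *Pacific J. Math.*, 1958.
- [SS11] D. A. Spielman, N. Srivastava. Graph sparsification by effective resistances. *SIAM J. Comput.*, 2011.
- [ST11] D. A. Spielman, S.-H. Teng. Spectral sparsification of graphs. *SIAM J. Comput.*, 2011.
- [WAM19] A. S. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.

## A Technical Lemmas

*Proof of Lemma 2.1.* In this proof, products and exponentials of matrices have their usual meaning. Let $P_e$ be half the Laplacian of $F_e$. Since $F_e$ is a matching, $P_e$ is an orthogonal projection. Put $M_e=\sum_{i\le e}y_iP_i$.

By the Golden–Thompson inequality,
$$\operatorname{Tr}\exp(M_e)\le\operatorname{Tr}\big(\exp(M_{e-1})\exp(y_eP_e)\big)=\operatorname{Tr}\exp(M_{e-1})+(\exp(y_e)-1)\operatorname{Tr}\big(\exp(M_{e-1})P_e\big).$$
The last trace is nonnegative and $\mathcal F_{e-1}$-measurable. Taking conditional expectations and iterating, $\mathbb E\operatorname{Tr}\exp(M_m)\le N$.

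For a correlation matrix $K$ we have $\operatorname{Tr}K=N$ and $\operatorname{Tr}(KP_e)=\sum_{f\in F_e}(1-K_f)$. Hence $Z\le N\lambda_{\max}(M_m)$, and so $\exp(Z/N)\le\operatorname{Tr}\exp(M_m)$. ∎
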